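\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumitem}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}

\title{Greedy orderings and union-closed families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this article, we prove that every finite union-closed family with a non-empty member has an element which belongs to more than $38.35\%$ of its members. This improves the best known constant in Frankl's conjecture, and the proof is not computer-assisted. We order the ground set so that certain slopes decrease, and we compare couplings adapted to this order. As a second application, we show that the conjectured constant $1/2$ is asymptotically correct for families whose Vapnik-Chervonenkis dimension is small compared with the logarithm of their cardinality.
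\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The union-closed sets conjecture is a long-standing problem of extremal set theory, usually attributed to Frankl and dated 1979. Let $\mathscr F$ be a family of subsets of a finite set $E$. It is called \emph{union-closed} if $A\cup A'\in\mathscr F$ whenever $A$ and $A'$ belong to $\mathscr F$. The \emph{frequency} of an element $e\in E$ is the proportion of members of $\mathscr F$ which contain $e$. The conjecture predicts that any union-closed family with a non-empty member has an element of frequency at least $1/2$. We refer to Bruhn and Schaudt \cite{BS} for its history and for the known special cases.

Gilmer \cite{Gil} was the first to obtain a lower bound independent of the family, namely $0.01$. He takes two independent uniform members $A$ and $A'$ of $\mathscr F$ and shows that, if all frequencies are small, then $A\cup A'$ has more entropy than $A$, which is impossible. Alweiss, Huang and Sellke \cite{AHS}, Chase and Lovett \cite{CL}, Pebody \cite{Peb} and Sawin \cite{Saw} raised the constant to $(3-\sqrt5)/2=0.38196\ldots$, the limit of the method for independent samples. Sawin also observed that one can do better by letting $A$ and $A'$ depend on each other. His argument was made explicit by Yu \cite{Yu} and Cambie \cite{Cam}, who reached $0.38234$. Liu \cite{Liu} introduced conditionally independent couplings and obtained about $0.38271$ under hypotheses checked numerically. To our knowledge, the best constant so far is $0.38288525$, proved by Jiang \cite{Jia} with the help of a computer.

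These constants come from a common scheme. One reveals $A$ and $A'$ element by element, in an arbitrary order. At each step one considers the conditional probability $y$ that the next element is absent from $A$, and one proves an inequality valid for all laws of $y$ with a large enough mean. Jiang has shown that this pointwise scheme has an intrinsic limit, and has constructed a global coupling which gains entropy over independent sampling.

The obstacle can be seen on a simple example. Let $h$ be the binary entropy function and $\theta=h(1/\sqrt2)$. Suppose that $y=1/\sqrt2$ with probability $\theta$, and that $y=0$ otherwise, so that the past sometimes forces the element into the set. The element contributes $\theta^2$ bits to the entropy of $A$. If the two pasts are independent, then it is forced into $A\cup A'$ with probability $1-\theta^2$. The scheme therefore credits the union with at most $\theta^2$ bits, however the next step is coupled. Yet the frequency of the element is only $1-\theta/\sqrt2\approx0.3831$.

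We go beyond this value by choosing the order. To each element we attach a \emph{slope}, which is small when the past often forces that element, and we always reveal next an element of largest slope. The slopes then decrease. Elements of large slope can be handled by a coupling in the manner of Sawin and Liu. For the other ones, the choice of the order guarantees that a good part of the forcing is already decided by the elements of large slope. We may thus take two samples which \emph{coincide} on the latter and are conditionally independent afterwards. Their forced elements are then positively correlated, and less entropy is lost in the union.

The argument uses only one property of the uniform measure. Let us say that a probability measure $\mu$ on the subsets of $E$ is \emph{union-stable} if $H(A\cup A')\leqslant H(\mu)$ for any pair $(A,A')$ of random sets which both have law $\mu$, where $H$ denotes the entropy in bits. Our principal result is the following one, which is proved in \S\ref{Sec: proof}.

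\begin{theo}\label{Thm: main}
Let $\mu$ be a union-stable measure with $H(\mu)>0$, and $A$ be a random set of law $\mu$. Then there exists $e\in E$ such that $\PP(e\in A)>0.3835$.
\end{theo}

The uniform measure on a union-closed family $\mathscr F$ is union-stable, since no random member of $\mathscr F$ has entropy larger than $\log_2|\mathscr F|$. As the case $|\mathscr F|=1$ is trivial, we obtain the following bound.

\begin{theo}\label{Thm: union-closed}
Any finite union-closed family with a non-empty member has an element of frequency larger than $0.3835$.
\end{theo}

We do not prove Frankl's conjecture, which remains open. However, a second choice of the order gives the conjectured constant asymptotically for a large class of families. Recall that $\mathscr F$ \emph{shatters} a subset $S$ of $E$ if every subset of $S$ is of the form $A\cap S$ with $A\in\mathscr F$. The \emph{Vapnik-Chervonenkis dimension} of $\mathscr F$ is the largest cardinality of a shattered set. It never exceeds $\log_2|\mathscr F|$.

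\begin{theo}\label{Thm: VC}
Let $\mathscr F$ be a finite union-closed family with at least two members, and $d$ be its Vapnik-Chervonenkis dimension. Then some element has frequency at least
\[\frac12-\sqrt{\frac{8d}{\log_2|\mathscr F|}}.\]
\end{theo}

The text has three further sections. The second one sets up the notation and collects the entropy estimates which hold for any order. The third one introduces greedy orderings and their slopes, and contains the proof of Theorem \ref{Thm: main}. The fourth one is devoted to Theorem \ref{Thm: VC} and to its translation for lattices of small breadth.

\section{Couplings of a random set}

Throughout this section, $E$ is a finite set with an arbitrary ordering $(e_1,\ldots,e_n)$, $\mu$ is a probability measure on the subsets of $E$, and $A$ is a random set of law $\mu$. We write
\[h(y)=-y\log_2y-(1-y)\log_2(1-y),\qquad\varphi=\frac{1+\sqrt5}{2},\qquad\gamma=2-\varphi=\varphi^{-2}.\]

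\subsection{The entropy of a product}

We rely on the following result of Boppana \cite{Bop}, also proved in \cite{AHS}:
\begin{equation}\label{Equ: Boppana}
\forall\,y\in[0,1],\qquad h(y^2)\geqslant\varphi\,y\,h(y).
\end{equation}

\begin{defi}
For $y\in[0,1]$ and $p=1-y$, expanding the definition of $h$ gives
\begin{equation}\label{Equ: kappa}
2yh(y)-h(y^2)=p^2\log_2p+p(2-p)\log_2(2-p)=2p\big(1-h(p/2)\big).
\end{equation}
We denote by $\kappa(y)$ the square root of this non-negative number.
\end{defi}

With this notation, \eqref{Equ: Boppana} reads
\begin{equation}\label{Equ: kappa bound}
\kappa(y)^2\leqslant\gamma\,y\,h(y).
\end{equation}
The next lemma is a form of the concavity property of the kernel $h(xy)$ used in \cite{AHS,Liu}.

\begin{lemm}\label{Lem: kernel}
For any $(x,y)\in[0,1]^2$, one has
\[h(xy)\geqslant xh(y)+yh(x)-\kappa(x)\kappa(y).\]
\end{lemm}
\begin{proof}
For $t\in[0,1]$, one has
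\begin{equation}\label{Equ: series}
-(1-t)\ln(1-t)=t\sum_{k\geqslant1}\frac{1-t^k}{k(k+1)}.
\end{equation}
In $xh(y)+yh(x)-h(xy)$ the terms containing $\ln x$ or $\ln y$ cancel. Hence
\[xh(y)+yh(x)-h(xy)=\frac1{\ln2}\sum_{k\geqslant1}\frac{x(1-x^k)\cdot y(1-y^k)}{k(k+1)}.\]
For $x=y$ this sum is $\kappa(y)^2$. The Cauchy-Schwarz inequality thus bounds it by $\kappa(x)\kappa(y)$.
\end{proof}

In the rest of the article, $\psi$ denotes the concave function on $[0,1]$ given by
\[\psi(y)=\frac{y}{y+1/7}=1-\frac1{7y+1}.\]

\begin{prop}\label{Pro: conditional}
Let $y$ and $y'$ be random variables in $[0,1]$ which are independent and identically distributed conditionally on a $\sigma$-algebra $\mathscr G$. Let $a=\E[y\,|\,\mathscr G]$ and $K=(\E[\kappa(y)])^2$.
\begin{enumerate}[label=\rm(\alph*)]
\item If $\mathscr G$ is trivial, then $\E[h(yy')]\geqslant2\,\E[y]\,\E[h(y)]-K$.
\item One has $\E[h(yy')]\geqslant\varphi\,\E[ah(y)]\geqslant\varphi^3K$.
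\item One has $K\leqslant\gamma\,\E[\psi(a)]\,\big(\E[ah(y)]+\frac17\E[h(y)]\big)$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $u=\E[h(y)\,|\,\mathscr G]$ and $v=\E[\kappa(y)\,|\,\mathscr G]$. Lemma \ref{Lem: kernel} gives
\[\E[h(yy')]\geqslant\E[2au-v^2],\]
which proves (a). By \eqref{Equ: kappa bound} and the conditional Cauchy-Schwarz inequality, one has $v^2\leqslant\gamma au$. Therefore
\[\E[h(yy')]\geqslant\varphi\,\E[au],\qquad K\leqslant\E[v^2]\leqslant\gamma\,\E[au].\]
Since $\E[au]=\E[ah(y)]$, this proves (b). Finally,
\[K\leqslant\gamma\big(\E[\sqrt{au}]\big)^2\leqslant\gamma\,\E\Big[\frac a{a+1/7}\Big]\,\E\big[(a+1/7)u\big],\]
which is (c).
\end{proof}

\subsection{The chain rule}

\begin{defi}
For $i\in\{1,\ldots,n\}$, let $A_i$ be the indicator of the event $e_i\in A$, and let $A_{<i}=(A_1,\ldots,A_{i-1})$. We set
\[y_i=y_i(A)=\PP(A_i=0\,|\,A_{<i})\]
and
\[m_i=\E[y_i]=\PP(e_i\notin A),\qquad H_i=\E[h(y_i)],\qquad K_i=\big(\E[\kappa(y_i)]\big)^2.\]
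A \emph{self-coupling} of $\mu$ is a pair $(A,A')$ of random sets which both have law $\mu$. For such a pair we write $y_i'=y_i(A')$ and
\[q_i=\PP(A_i=A_i'=0\,|\,A_{<i},A'_{<i}).\]
\end{defi}

The chain rule gives $H(\mu)=H_1+\cdots+H_n$. The first $i-1$ coordinates of $A\cup A'$ are determined by $(A_{<i},A'_{<i})$, and conditioning does not increase entropy. Hence $H(A\cup A')\geqslant\sum_i\E[h(q_i)]$. If $\mu$ is union-stable, any self-coupling therefore satisfies
\begin{equation}\label{Equ: chain}
\sum_{i=1}^n\big(\E[h(q_i)]-H_i\big)\leqslant0.
\end{equation}
This is the basic inequality of \cite{Gil,Saw}.

\begin{prop}\label{Pro: independent}
If $\mu$ is union-stable, then
\begin{equation}\label{Equ: I}
\sum_{i=1}^n\big((2m_i-1)H_i-K_i\big)\leqslant0.
\end{equation}
\end{prop}
\begin{proof}
Take $A$ and $A'$ independent. Then $q_i=y_iy_i'$, and it suffices to combine \eqref{Equ: chain} with Proposition \ref{Pro: conditional} (a).
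\end{proof}

\subsection{Correlation on an initial segment}

We now correlate the two samples on the first elements only. The coupling is conditionally independent in the sense of Liu \cite{Liu}, which will give some control on the remaining elements.

For $t\in[-1,1]$, let
\[J(t)=1-h\Big(\frac{1+t}2\Big)=\frac1{\ln2}\sum_{k\geqslant1}\frac{t^{2k}}{2k(2k-1)}.\]

\begin{defi}
We define a function $w$ on $[0,1]$ by
\[w(y)=\begin{cases}h(y)-1,&\text{if }y\leqslant1/2,\\ h\big(y^2+(1-y)^2\big)-h(y),&\text{if }y\geqslant1/2.\end{cases}\]
In the second case one has $w(y)=J(t)-J(t^2)$, where $t=2y-1$. For $i\in\{1,\ldots,n\}$, we set
\[W_i=\max\{\E[w(y_i)],\,-H_i\}.\]
\end{defi}

\begin{prop}\label{Pro: correlated}
If $\mu$ is union-stable, then, for any $k\in\{0,\ldots,n\}$,
\begin{equation}\label{Equ: II}
\sum_{i\leqslant k}W_i+\sum_{i>k}(\varphi^3K_i-H_i)\leqslant0.
\end{equation}
\end{prop}
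\begin{proof}
For $y\in[0,1]$, define $g_y:[0,1]\to[0,1]$ by
\[g_y=\begin{cases}\mathbf 1_{[0,y)},&\text{if }y\leqslant1/2,\\ \mathbf 1_{[0,1/2)}+(2y-1)\mathbf 1_{[1/2,1]},&\text{if }y\geqslant1/2.\end{cases}\]
Its integral is $y$. Let $V_1,\ldots,V_k$ be independent and uniform in $[0,1]$. Given these variables, we generate $A$ one coordinate after another: we put $A_i=0$ with probability $g_{y_i}(V_i)$ if $i\leqslant k$, and with probability $y_i$ if $i>k$. We generate $A'$ by the same rule and with the same $V_1,\ldots,V_k$, conditionally independently of $A$. Since $V_i$ is independent of $(A_{<i},A'_{<i})$, both sets have law $\mu$. Moreover,
\[q_i=\int_0^1g_{y_i}(v)\,g_{y_i'}(v)\,\mathrm dv\quad(i\leqslant k),\qquad q_i=y_iy_i'\quad(i>k).\]

For $i>k$, Proposition \ref{Pro: conditional} (b), applied to the $\sigma$-algebra generated by $V_1,\ldots,V_k$, gives $\E[h(q_i)]\geqslant\varphi^3K_i$.

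For $i\leqslant k$, we claim that
\begin{equation}\label{Equ: cross}
2h(q_i)\geqslant(h+w)(y_i)+(h+w)(y_i').
\end{equation}
By symmetry we may assume that $y_i\leqslant y_i'$. If $y_i\leqslant1/2$, then $q_i=y_i$. In this case \eqref{Equ: cross} holds because $(h+w)(y_i)=2h(y_i)-1$ and $h+w\leqslant1$ everywhere. If $y_i\geqslant1/2$, let $t=2y_i-1$ and $t'=2y_i'-1$. Then $q_i=(1+tt')/2$, and \eqref{Equ: cross} becomes
\[2J(tt')\leqslant J(t^2)+J(t'^2),\]
which holds term by term in the series of $J$.

Taking expectations in \eqref{Equ: cross} and using $h\geqslant0$, we get $\E[h(q_i)]-H_i\geqslant W_i$ for $i\leqslant k$. The statement now follows from \eqref{Equ: chain}.
\end{proof}

\section{Slopes and greedy orderings}

We keep the notation of the previous section, but the ordering of $E$ will now depend on $\mu$.

\subsection{Greedy orderings}

\begin{defi}
Let $f$ be a concave function on $[0,1]$. We say that the ordering $(e_1,\ldots,e_n)$ is \emph{$f$-greedy} if, for any $i$, the element $e_i$ maximizes
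\[\E\big[f\big(\PP(e\notin A\,|\,A_{<i})\big)\big]\]
among the elements $e\in E\setminus\{e_1,\ldots,e_{i-1}\}$. The maximal value $s_i=\E[f(y_i)]$ is called the \emph{slope} of $e_i$.
\end{defi}

Such an ordering always exists, since the elements can be chosen successively.

\begin{lemm}\label{Lem: decreasing}
The slopes of an $f$-greedy ordering satisfy $s_1\geqslant\ldots\geqslant s_n$.
\end{lemm}
\begin{proof}
One has $\E[y_{i+1}\,|\,A_{<i}]=\PP(e_{i+1}\notin A\,|\,A_{<i})$. By Jensen's inequality and the choice of $e_i$,
\[s_{i+1}\leqslant\E\big[f\big(\PP(e_{i+1}\notin A\,|\,A_{<i})\big)\big]\leqslant s_i.\qedhere\]
\end{proof}

The next proposition is the new ingredient of the proof. Conditioning on some coordinates in order to expose the dependence among the others is a familiar device in other subjects, see for instance \cite{RT}.

\begin{prop}\label{Pro: restart}
Assume that $\mu$ is union-stable and that the ordering is $\psi$-greedy. Let $\omega=\gamma(1/\varphi+1/7)=0.2906345\ldots$. Then, for any $\tau\geqslant0$,
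\begin{equation}\label{Equ: III}
\sum_{i\,:\,s_i\leqslant\tau}(K_i-\omega\tau H_i)\leqslant0.
\end{equation}
\end{prop}
\begin{proof}
By Lemma \ref{Lem: decreasing}, the sum runs over the indices $i>k$ for some $k$, and we may assume that $k<n$. Let $\mathscr G$ be the $\sigma$-algebra generated by $A_1,\ldots,A_k$, and let $A'$ be a conditionally independent copy of $A$ given $\mathscr G$. The two sets agree on $\{e_1,\ldots,e_k\}$, so that $q_i=y_i$ for $i\leqslant k$. These indices contribute zero to \eqref{Equ: chain}.

For $i>k$ one has $q_i=y_iy_i'$. Let
\[a_i=\E[y_i\,|\,\mathscr G]=\PP(e_i\notin A\,|\,A_{<k+1}).\]
By \eqref{Equ: chain} and Proposition \ref{Pro: conditional} (b),
\[\sum_{i>k}\E[a_ih(y_i)]\leqslant\frac1\varphi\sum_{i>k}H_i.\]
Each $e_i$ with $i>k$ was a candidate when $e_{k+1}$ was chosen. Hence
\[\E[\psi(a_i)]\leqslant s_{k+1}\leqslant\tau.\]
Proposition \ref{Pro: conditional} (c) then gives
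\[\sum_{i>k}K_i\leqslant\gamma\tau\sum_{i>k}\Big(\E[a_ih(y_i)]+\frac17H_i\Big)\leqslant\omega\tau\sum_{i>k}H_i.\qedhere\]
\end{proof}

\subsection{An inequality in one variable}

It remains to show that $W_i$ is favourable when the slope $s_i$ is large. This may fail if $y_i$ is often close to $1$, but in that case \eqref{Equ: kappa bound} is far from being an equality. The following function measures the gap.

\begin{defi}
For $y\in(0,1)$, let
\[b(y)=\gamma y-\frac{\kappa(y)^2}{h(y)}.\]
We also set $b(0)=0$ and $b(1)=\gamma$.
\end{defi}

By \eqref{Equ: kappa bound} one has $0\leqslant b(y)\leqslant\gamma y$. Since $\kappa(y)^2=h(y)(\gamma y-b(y))$ on $[0,1]$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{Equ: K bound}
K_i\leqslant H_i\big(\gamma m_i-\E[b(y_i)]\big).
\end{equation}

\begin{lemm}\label{Lem: one variable}
For any $y\in[0,1]$, the following inequalities hold:
\begin{gather}
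h(y)\geqslant8\psi(y)-7+\tfrac{24}7(1-y),\label{Equ: h lower}\\
w(y)+2b(y)\geqslant\ell(y):=0.365\,y+\psi(y)-1.\label{Equ: w lower}
\end{gather}
\end{lemm}
\begin{proof}
Let $z=7y+1$. The coefficients of the series $J$ are positive with sum $1$, so $J(t)\leqslant t^2$, that is, $h(y)\geqslant4y(1-y)$. Moreover,
\[4y(1-y)-\Big(8\psi(y)-7+\frac{24}7(1-y)\Big)=(1-y)\Big(\frac{4z}7+\frac7z-4\Big)\geqslant0.\]
This proves \eqref{Equ: h lower}.

We prove \eqref{Equ: w lower} on four intervals. On the first three we show that $w\geqslant\ell$. We use the inequality $1/z\geqslant2c-c^2z$, which is valid for any real number $c$.

\smallskip
(1) Assume that $0<y\leqslant0.22$; the case $y=0$ is an equality. By \eqref{Equ: series},
\[\frac{h(y)}y\geqslant\log_2\frac1y+\frac{1-y/2-y^2/2}{\ln2}\geqslant\log_2\frac1y+1.249.\]
With $u=7y\in(0,1.54]$, it is thus enough to check that
\[\log_2\frac7u-\frac7{1+u}\geqslant0.365-1.249=-0.884.\]
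The derivative of the left-hand side has the sign of $7u\ln2-(1+u)^2$. This polynomial has one root in $(0.409,0.41)$, and its other root is larger than $2$. The minimum is therefore attained at the first root, and it is at least
\[\log_2\frac7{0.41}-\frac7{1.409}>-0.875.\]

\smallskip
(2) Assume that $0.22\leqslant y\leqslant0.5$. The choice $c=1/4$ gives
\[\ell(y)+1\leqslant0.5625+0.8025\,y.\]
The concave function $h$ exceeds this affine function at both ends of the interval, since $h(0.22)>0.76>0.73905$ and $h(0.5)=1>0.96375$. Hence it does so on the whole interval.

\smallskip
(3) Assume that $0.5\leqslant y\leqslant0.85$, and let $t=2y-1\in[0,0.7]$. All terms of the series $J(t)-J(t^2)$ are non-negative. Keeping the first one, and taking $c=0.188$, we obtain
\[w(y)\geqslant P(t):=0.7213\,(t^2-t^4),\qquad\ell(y)\leqslant L(t):=0.306204\,t-0.034452.\]
On $[0,1/\sqrt6]$ the polynomial $P$ is convex, so it lies above its tangent at $t=0.24$:
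\[P(t)\geqslant0.7213\,(0.424704\,t-0.04764672)\geqslant0.3063\,t-0.0344\geqslant L(t).\]
On $[1/\sqrt6,0.7]$ it is concave, and $P(0.7)>0.1802>L(0.7)$. Hence $P\geqslant L$ on $[0,0.7]$.

\smallskip
(4) Assume that $y\geqslant0.85$, and let $p=1-y$ and $t=2y-1$. One has
\[\ln2\cdot\frac{\mathrm d^2}{\mathrm dt^2}\big(J(t)-J(t^2)\big)=\frac{1-3t^2}{1-t^4}-2\operatorname{artanh}(t^2)<0\qquad(0.7\leqslant t<1).\]
So $w$ is concave on this interval. When $p$ ranges over $[p_1,p_2]\subseteq[0,0.15]$, the value $w(y)=h(2p(1-p))-h(p)$ is therefore at least the smaller of its values at the two ends. The function $p\mapsto p/h(p)$ is increasing, since $h$ is concave and $h(0)=0$. Hence \eqref{Equ: kappa} gives
\[b(y)\geqslant\gamma(1-p_2)-\frac{2p_2\big(1-h(p_1/2)\big)}{h(p_2)}.\]
Finally $\ell(y)\leqslant\ell(1-p_1)$, as $\ell$ is increasing. These three bounds lead to the following table, whose first line only uses $b\geqslant0$.
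\[\begin{array}{c|c|c|c}
[p_1,p_2]&w\geqslant&b\geqslant&\ell\leqslant\\\hline
{[0.10,\,0.15]}&0.209&0&0.192\\
{[0.07,\,0.10]}&0.192&0.010&0.207\\
{[0.05,\,0.07]}&0.166&0.037&0.217\\
{[0.03,\,0.05]}&0.125&0.052&0.226\\
{[0.02,\,0.03]}&0.097&0.086&0.240\\
{[0.01,\,0.02]}&0.059&0.104&0.240\\
{[0,\,0.01]}&0&0.130&0.240
\end{array}\]
On each line one has $w+2b\geqslant\ell$, which completes the proof.
\end{proof}

\subsection{Proof of the main theorem}\label{Sec: proof}

Let $\mu$ be union-stable with $H(\mu)>0$, and fix a $\psi$-greedy ordering. Suppose, for a contradiction, that
\[m_i\geqslant m:=0.6165\qquad\text{for all }i.\]
By Jensen's inequality, one has $H_i\leqslant h(m_i)\leqslant h(m)<0.9605$. We use the constants
\[\begin{array}{llll}
\alpha=0.115,\quad&\tau_1=0.7958,\quad&\lambda_1=0.23129,\quad&\beta_1=0.25,\\
&\tau_2=0.787,&\lambda_2=0.22873,&\beta_2=0.263.
\end{array}\]
They satisfy $\omega\tau_j\leqslant\lambda_j$. Hence Proposition \ref{Pro: restart} gives
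\begin{equation}\label{Equ: levels}
\sum_{i\,:\,s_i\leqslant\tau_j}(K_i-\lambda_jH_i)\leqslant0\qquad(j=1,2).
\end{equation}

Let $k$ be the number of indices $i$ with $s_i>\tau_2$. By Lemma \ref{Lem: decreasing}, these are the indices $i\leqslant k$. We add the inequality \eqref{Equ: I}, $\alpha$ times the inequality \eqref{Equ: II} for this $k$, and $\beta_j$ times the inequality \eqref{Equ: levels} for $j=1,2$. The result has the form
\begin{equation}\label{Equ: sum}
\Delta_1+\cdots+\Delta_n\leqslant0,
\end{equation}
where $\Delta_i$ gathers the terms of index $i$. We show that $\Delta_i\geqslant0$ for all $i$, with strict inequality whenever $H_i>0$. As $\sum_iH_i=H(\mu)>0$, this contradicts \eqref{Equ: sum}.

\smallskip
\emph{Elements of slope at most $\tau_2$.} In this case
\[\Delta_i=(2m_i-1-\alpha-\beta_1\lambda_1-\beta_2\lambda_2)H_i+(\alpha\varphi^3+\beta_1+\beta_2-1)K_i.\]
The coefficient of $H_i$ is at least
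\[0.118-0.0578225-0.06015599>0.\]
The coefficient of $K_i$ is positive because $\alpha\varphi^3>0.4871$.

\smallskip
\emph{Elements of slope larger than $\tau_2$.} Let $\beta=0$ if $s_i>\tau_1$, and $\beta=\beta_1$ otherwise. Then
\[\Delta_i=(2m_i-1-\beta\lambda_1)H_i-(1-\beta)K_i+\alpha W_i.\]
Let $B_i=\E[b(y_i)]\geqslant0$. By \eqref{Equ: K bound},
\begin{equation}\label{Equ: Delta}
\Delta_i\geqslant\big(\varphi m_i-1+\beta(\gamma m_i-\lambda_1)\big)H_i+(1-\beta)H_iB_i+\alpha W_i.
\end{equation}
Note that
\begin{equation}\label{Equ: numbers}
\varphi m_i-1>-0.002483,\qquad\gamma m_i-\lambda_1>0.004192.
\end{equation}

If $m_i\geqslant0.7$, then $\varphi m_i-1>0.13$. Since $W_i\geqslant-H_i$, we get $\Delta_i\geqslant0.015\,H_i$.

Assume now that $m_i<0.7$. Taking expectations in \eqref{Equ: h lower}, we obtain
\[H_i\geqslant8\tau_2-7+\tfrac{24}7\cdot0.3>0.32,\]
and hence $(1-\beta)H_i\geqslant2\alpha$. By \eqref{Equ: w lower}, the sum of the last two terms of \eqref{Equ: Delta} is therefore at least
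\[\alpha\,\E[w(y_i)+2b(y_i)]\geqslant\alpha(0.365\,m+s_i-1)=\alpha(s_i-0.7749775).\]
We bound the first term by means of \eqref{Equ: numbers} and $H_i<0.9605$. If $s_i>\tau_1$, this gives
\[\Delta_i\geqslant0.115\cdot0.0208225-0.002483\cdot0.9605>0.002394-0.002385>0.\]
If $\tau_2<s_i\leqslant\tau_1$, it gives
\[\Delta_i\geqslant0.115\cdot0.0120225-0.001435\cdot0.9605>0.001382-0.001379>0.\]
This completes the proof of Theorem \ref{Thm: main}.\qed

\begin{rema}
The proof involves only four self-couplings: the independent one, the coupling of Proposition \ref{Pro: correlated}, and two couplings with a common initial segment. It shows that, for any measure of positive entropy under which every element has probability at most $0.3835$, one of these four couplings satisfies $H(A\cup A')>H(A)$.
\end{rema}

\section{Families of small dimension}

According to \eqref{Equ: I}, the terms $K_i$ are all that separates independent sampling from the constant $1/2$. We now show that they are negligible for the elements which carry little entropy. An $h$-greedy ordering puts the other elements at the beginning, where their total entropy can be bounded by counting.

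\subsection{Elements of small entropy}

\begin{lemm}\label{Lem: small entropy}
Let $t\geqslant1$. If $H_i\leqslant2^{2-t}/t$, then $K_i\leqslant8H_i/t$.
\end{lemm}
\begin{proof}
Let $y\in[0,1]$ and $r=\min\{y,1-y\}$. By \eqref{Equ: kappa} and \eqref{Equ: kappa bound}, one has $\kappa(y)^2\leqslant2r$. If $r\leqslant2^{-t}$, then $h(y)\geqslant tr$, so that $\kappa(y)\leqslant\sqrt{2h(y)/t}$. If $r>2^{-t}$, the inequality $h(y)\geqslant2r$ gives
\[\kappa(y)\leqslant\frac{h(y)}{\sqrt{2r}}\leqslant2^{(t-1)/2}h(y).\]
Adding the two bounds and using Jensen's inequality, we obtain
\[\E[\kappa(y_i)]\leqslant\sqrt{2H_i/t}+2^{(t-1)/2}H_i.\]
By the hypothesis on $H_i$, the second term is at most the first one. The lemma follows by squaring.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm: VC}]
Let $\mu$ be the uniform measure on $\mathscr F$, and write the largest frequency as $1/2-\delta$. We may assume that $\delta>0$. Let $t=8/\delta\geqslant16$ and $\varepsilon=2^{2-t}/t$.

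We choose an $h$-greedy ordering. Its slopes are the numbers $H_i$. By Lemma \ref{Lem: decreasing}, there exists $k$ such that $H_i>\varepsilon$ exactly when $i\leqslant k$. Let
\[S=H_1+\cdots+H_k\geqslant k\varepsilon,\]
which is the entropy of $A\cap\{e_1,\ldots,e_k\}$.

The Sauer-Shelah lemma \cite{Sau,She} states that a family of Vapnik-Chervonenkis dimension $d$ has at most $\sum_{j\leqslant d}\binom kj$ traces on a set of $k$ elements. For $0<x\leqslant1$, this sum is at most $x^{-d}(1+x)^k$. With $x=\varepsilon/4$ we obtain
\[S\leqslant d\log_2\frac4\varepsilon+\frac{k\varepsilon}2\leqslant d(t+\log_2t)+\frac S2.\]
Since $\log_2t\leqslant t/4$, it follows that $S\leqslant20d/\delta$.

For $i\leqslant k$, the inequality \eqref{Equ: K bound} gives $K_i\leqslant\gamma H_i$. For $i>k$, Lemma \ref{Lem: small entropy} gives $K_i\leqslant\delta H_i$. As $2m_i-1\geqslant2\delta$, Proposition \ref{Pro: independent} leads to
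\[2\delta H(\mu)\leqslant\sum_{i=1}^nK_i\leqslant\gamma S+\delta H(\mu).\]
Hence $\delta^2\log_2|\mathscr F|\leqslant20\gamma d\leqslant8d$, as required.
\end{proof}

\subsection{Lattices of small breadth}

Frankl's conjecture is equivalent to the following statement (see \cite{BS}): any finite lattice $\mathscr L$ with at least two elements has a join-irreducible element which lies below at most half of the elements of $\mathscr L$. It is known for lower semimodular lattices by Reinhold \cite{Rei}. For upper semimodular lattices only special cases have been treated, see for example \cite{CS}.

Recall that the \emph{breadth} of $\mathscr L$ is the largest cardinality of a subset none of whose elements lies below the join of the others.

\begin{coro}
Let $\mathscr L$ be a finite lattice of breadth $d$ with at least two elements. There exists a join-irreducible element $j$ such that
\[\frac{|\{x\in\mathscr L\,:\,j\leqslant x\}|}{|\mathscr L|}\leqslant\frac12+\sqrt{\frac{8d}{\log_2|\mathscr L|}}.\]
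\end{coro}
\begin{proof}
Let $E$ be the set of join-irreducible elements, and for $x\in\mathscr L$ let $F_x=\{j\in E\,:\,j\not\leqslant x\}$. These sets are distinct and satisfy $F_x\cup F_{x'}=F_{x\wedge x'}$. They form a union-closed family of cardinality $|\mathscr L|$.

Suppose that this family shatters a set $T$. For any $j\in T$ there exists $x$ with $F_x\cap T=\{j\}$. Then the join of $T\setminus\{j\}$ lies below $x$, while $j$ does not. Hence $|T|\leqslant d$, and Theorem \ref{Thm: VC} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHS} R. Alweiss, B. Huang and M. Sellke, \emph{Improved lower bound for Frankl's union-closed sets conjecture}, Electron. J. Combin. \textbf{31} (2024); arXiv:2211.11731.

\bibitem{Bop} R. B. Boppana, \emph{A useful inequality for the binary entropy function}, arXiv:2301.09664.

\bibitem{BS} H. Bruhn and O. Schaudt, \emph{The journey of the union-closed sets conjecture}, Graphs Combin. \textbf{31} (2015), 2043--2074.

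\bibitem{Cam} S. Cambie, \emph{Better bounds for the union-closed sets conjecture using the entropy approach}, arXiv:2212.12500.

\bibitem{CL} Z. Chase and S. Lovett, \emph{Approximate union closed conjecture}, arXiv:2211.11689.

\bibitem{CS} G. Cz\'edli and E. T. Schmidt, \emph{Frankl's conjecture for large semimodular and planar semimodular lattices}, Acta Univ. Palack. Olomuc. Fac. Rerum Natur. Math. \textbf{47} (2008), 47--53.

\bibitem{Gil} J. Gilmer, \emph{A constant lower bound for the union-closed sets conjecture}, arXiv:2211.09055.

\bibitem{Jia} Y. Jiang, \emph{Entropy bounds and global couplings for union-closed families}, arXiv:2609.08291.

\bibitem{Liu} J. Liu, \emph{Improving the lower bound for the union-closed sets conjecture via conditionally IID coupling}, arXiv:2306.08824.

\bibitem{Peb} L. Pebody, \emph{Extension of a method of Gilmer}, arXiv:2211.13139.

\bibitem{RT} P. Raghavendra and N. Tan, \emph{Approximating CSPs with global cardinality constraints using SDP hierarchies}, Proceedings of SODA 2012, 373--387.

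\bibitem{Rei} J. Reinhold, \emph{Frankl's conjecture is true for lower semimodular lattices}, Graphs Combin. \textbf{16} (2000), 115--116.

\bibitem{Sau} N. Sauer, \emph{On the density of families of sets}, J. Combin. Theory Ser. A \textbf{13} (1972), 145--147.

\bibitem{Saw} W. Sawin, \emph{An improved lower bound for the union-closed set conjecture}, arXiv:2211.11504.

\bibitem{She} S. Shelah, \emph{A combinatorial problem; stability and order for models and theories in infinitary languages}, Pacific J. Math. \textbf{41} (1972), 247--261.

\bibitem{Yu} L. Yu, \emph{Dimension-free bounds for the union-closed sets conjecture}, Entropy \textbf{25} (2023), article 767.

\end{thebibliography}

\end{document}
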